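# A short proof of tower compression for (ℕ; S)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berdinsky, Jain, Khoussainov and Stephan constructed an FA-presentation of (ℕ; S) in which words of length n name numbers at least as large as a tower of n twos. We give a short proof of their theorem by listing, in depth-first order, a forest defined by two rules. A second two-rule forest replaces the tower by any computable function. This is optimal, and it answers one of their questions.

## 1. Introduction

A relation on words is *automatic* if a finite automaton recognises it when the words are written on parallel tracks, padded on the right to equal length. A partial function is automatic if its graph is. An *FA-presentation* of (ℕ; S) is a surjection ψ: L → ℕ from a regular language L such that the relations ψ(v) = ψ(u) and ψ(v) = ψ(u) + 1 are automatic. Put

$$r_\psi(n)=\max\{\psi(w): w\in L,\ |w|\le n\},$$

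with max ∅ = 0. Let T(0) = 1 and $T(n+1)=2^{T(n)}$.

### Previous work

Berdinsky, Jain, Khoussainov and Stephan [1, Theorem 12] constructed a presentation with $r_\psi(n)\ge T(n)$ for all large n. Their proof gives $r_\psi(n)\ge T(2^{n-1}-1)$ for n > 2. The weaker statement for towers of fixed height was announced in [2].

The proof in [1] is the only earlier one I know. It defines a map by six rules on a set of quadruples subject to three conditions. Most of the work lies in showing that this map is a successor function. That takes a case analysis for well-definedness, another for injectivity, four lemmas on orbits, and an argument excluding extra components [1, Propositions 4–5, Lemmas 6–9, Theorem 10].

More recently, Gong, Khoussainov and Zhuge [5] studied automatic presentations of (ℕ; S) and its expansions by a unary predicate. They showed, among other things, that it is undecidable whether an automatic structure is isomorphic to (ℕ; S). My comparison with that paper is limited to the results stated in its abstract, which do not concern $r_\psi$.

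### What is new

The main contribution is a short proof of the following theorem, which contains the theorem of [1].

**Theorem 1.** *There is a bijective FA-presentation ψ of (ℕ; S) with $r_\psi(n)\ge T(2^n-1)\ge T(n)$ for all n ≥ 1.*

We reverse the order of the argument in [1]. We first write down a list that contains each word of the domain exactly once, and then read off its successor function. This removes the need to check injectivity or to show that all orbits merge. The complete proof occupies Sections 2 and 3.

Section 4 uses the same method to go beyond [1].

**Theorem 2.** *For every computable f: ℕ → ℕ there is a bijective FA-presentation ψ of (ℕ; S) with $r_\psi(n)\ge f(n)$ for all n ≥ 1.*

We deduce that this is optimal and that the second open question of [1, Section 7] has a positive answer.

### Tools and credit

The only general result we use is the basic closure property of finite automata: *a relation that is first-order definable from automatic relations, with variables ranging over a regular language, is automatic* [3, 6]. We write < for the length-lexicographic order on words. It is automatic and has order type ω on every infinite language. A tuple of words is regarded as one word with several tracks, so its length is that of its longest entry.

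Depth-first traversal is classical. It was applied to trees of machine configurations by Sipser [8], and by Lange, McKenzie and Tapp [7] to make computations reversible. The first rule in Section 3 is the doubling rule of [1], and the second is a modification of their second rule. Restarting a computation with a larger bound, as in Section 4, is the familiar device of iterative deepening. The idea of making a machine halt from every configuration goes back to Davis [4].

## 2. Listing a forest

Let V be an infinite regular language of nonempty words, and let p be an automatic partial function from V to V. Call p(v) the *parent* of v, and call v a *root* if p(v) is undefined.

**Lemma.** *Suppose that*

- **(A)** *from every v ∈ V, iterating p reaches a root after a finite number d(v) of steps;*
- **(B)** *each root is reached from only finitely many v.*

*Then there is a bijective FA-presentation ψ of (ℕ; S), with domain containing V, such that ψ(v) ≥ d(v) for all v ∈ V.*

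*Proof.* By (A) and (B), V is a forest of infinitely many finite trees. Let $\bar v$ be the copy of the word v in a disjoint alphabet, and let $L=V\cup\bar V$. For a vertex v with children $v_1<\dots<v_m$, where m ≥ 0, define a finite list recursively by

$$W(v)\;=\;v,\ W(v_1),\ \dots,\ W(v_m),\ \bar v .$$

Let $\rho_0<\rho_1<\cdots$ be the roots. The list

$$W(\rho_0),\ W(\rho_1),\ W(\rho_2),\ \dots$$

contains each word of L exactly once. Let ψ(w) be the position of w in it, counting from 0. Every v ∈ V comes after its d(v) proper ancestors, so ψ(v) ≥ d(v).

Regard the roots as siblings of one another, so that each root has a next sibling. In the list,

- v is followed by its first child, or by $\bar v$ if v has no child;
- $\bar v$ is followed by the next sibling of v, or by $\overline{p(v)}$ if v has no next sibling.

The first child of v is the least u with p(u) = v. The next sibling of v is the least u > v satisfying ∀z (p(u) = z ↔ p(v) = z). Both are first-order definable from < and the graph of p, and barring only renames letters. Hence the successor relation is automatic. ∎

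## 3. Proof of Theorem 1

Write numbers in binary, least significant digit first, without superfluous zeros. Let

$$V=\{(a,b,c)\in\mathbb N^3:\ c\ge 1,\ a\le c,\ b\le c\},$$

$$p(a,b,c)=\begin{cases}(a,\ b-1,\ 2c)&\text{if } b>0,\\ (a-1,\ c,\ c)&\text{if } b=0\text{ and }a>0.\end{cases}$$

The roots are the triples (0, 0, c), and both rules give triples in V. Comparing, copying, decrementing and doubling are automatic in binary, so V is regular and p is automatic.

Condition (A) holds because each step decreases (a, b) lexicographically. Condition (B) holds because no step decreases c, so a triple that reaches the root (0, 0, C) has all its entries at most C. Let ψ be the presentation given by the Lemma.

If 1 ≤ a ≤ c, then c applications of the first rule and one of the second take

$$(a,\ c,\ c)\quad\text{to}\quad(a-1,\ c2^c,\ c2^c).$$

Start from (m, m, m), where m ≥ 1 = T(0), and do this m times. Since $c2^c\ge 2^c$, we arrive at a triple (0, C, C) with C ≥ T(m). This triple is still C steps from its root. Therefore

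$$\psi(m,m,m)\ \ge\ d(m,m,m)\ \ge\ T(m).$$

For $m=2^n-1$, the word (m, m, m) has length n. Hence $r_\psi(n)\ge T(2^n-1)$. ∎

*Remark.* To cover n = 0 as well, replace the word naming 1 by the empty word. This finite change preserves automaticity, does not decrease $r_\psi$, and gives $r_\psi(0)=1=T(0)$.

## 4. Every computable rate

### Proof of Theorem 2

**The machine.** Take a deterministic Turing machine M with a single one-way infinite tape that, for each n ≥ 1, halts on input $1^{n-1}$ after t(n) ≥ f(n) steps. For example, M can compute f(n) in unary and then erase it. Let Γ be its tape alphabet, Q its set of states and $q_0$ its initial state. We assume that an instruction applies whenever the state is not the halting state, and that an attempt to move off the left end leaves the head in place.

A *configuration* is any word in $\Gamma^*Q\Gamma^*$. The state is written just before the scanned cell, and cells not shown are blank. For a non-halting configuration c, obtain c′ by appending one blank and then executing one instruction. Thus |c′| = |c| + 1. The map c ↦ c′ is automatic, since an instruction changes at most three adjacent letters.

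**The forest.** Let V consist of the triples (x, c, k) such that $x\in q_01^*$, c is a configuration, k is a number written in unary, and |x|, |c| ≤ k. Such a triple is a root if c is halting. Otherwise put

$$p(x,c,k)=\begin{cases}(x,\ c',\ k)&\text{if } |c|<k,\\ (x,\ x,\ k+1)&\text{if } |c|=k.\end{cases}$$

So we run M while there is room, and then restart it from x with more room. The language V is regular, and p is an automatic partial function from V to V.

**Condition (A).** Suppose that p could be iterated forever from some triple. The first rule lengthens c and fixes k, so the second rule would be used infinitely often. We would therefore reach a triple (x, x, k) with k ≥ |x| + t(|x|). From there the first rule carries out the whole run of M from x and reaches a root, a contradiction.

**Condition (B).** No step decreases k, and only finitely many triples have k below a given bound.

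**The bound.** Let $x=q_01^{n-1}$. The word v = (x, x, n) has length n. On the path from v to its root, each step either advances the run of M from x by one instruction or returns that run to its start. At the root the run has halted, so d(v) ≥ t(n). The Lemma now gives

$$r_\psi(n)\ge\psi(v)\ge d(v)\ge t(n)\ge f(n).\qquad∎$$

### Optimality and a question of [1]

Let ψ: L → ℕ and $\psi_0:L_0\to\mathbb N$ be FA-presentations. The *compressibility rate* of ψ relative to $\psi_0$ is defined in [1] as

$$s(n)=\max_{w\in L,\ |w|\le n}\ \min\{|u|:\ u\in L_0,\ \psi_0(u)=\psi(w)\}.$$

The second open question of [1] asks whether for every $\psi_0$ there is a ψ whose compressibility rate is bounded from below by T. Part (b) below answers it affirmatively. Part (a) shows that Theorem 2 is optimal: no $r_\psi$ can dominate a function that has no computable upper bound.

**Corollary.** *Let $\psi_0$ be any FA-presentation of (ℕ; S).*

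*(a) The function $r_{\psi_0}$ is computable.*

*(b) For every computable g: ℕ → ℕ there is an FA-presentation ψ whose compressibility rate relative to $\psi_0$ satisfies s(n) > g(n) for all n ≥ 1.*

*Proof.* (a) Fix a word $z_0$ naming 0. Using the successor automaton and exhaustive search, compute words $z_1,z_2,\dots$ naming 1, 2, …. Given $w\in L_0$, use the equality automaton to find the i for which w and $z_i$ name the same number. This computes $\psi_0(w)$. Taking the maximum over the finitely many $w\in L_0$ with |w| ≤ n computes $r_{\psi_0}(n)$.

(b) By (a), Theorem 2 applies to $f(n)=r_{\psi_0}(g(n))+1$. For each n ≥ 1 it gives a word w with |w| ≤ n and $\psi(w)>r_{\psi_0}(g(n))$. Every word that names ψ(w) under $\psi_0$ is then longer than g(n). ∎
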